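# The Cost of Routing Without Weights in Geometric Inhomogeneous Random Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how well Geometric Inhomogeneous Random Graphs (GIRGs) with power-law exponent $\tau\in(2,3)$ can be navigated by arbitrary decentralized protocols that see the positions of neighbors but not their weights. Such protocols were known to find ultra-short paths when the decay parameter satisfies $\alpha>\tau-1$. We prove that they can do so for every $\alpha>1$. Our protocol forwards the packet to common neighbors of its last two holders. It delivers whenever a path exists, and asymptotically uses at most twice the average distance. For $\alpha<\tau-1$ we prove that the factor two is optimal. In that regime we also prove that every protocol needs polynomially many bits of communication, and we find the exact exponent, $\min\{1/d,\,(\alpha-1)(\tau-1-\alpha)/\alpha\}$. Thus geometry always suffices for short routes, and it suffices with subpolynomial communication exactly when $\alpha\ge\tau-1$.

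## 1 Introduction

Milgram's experiment [16] showed that people can find short chains of acquaintances using local knowledge. Kleinberg [14] turned this observation into a complexity question. On augmented grids he proved that a simple rule is fast for one value of the decay exponent, and that *every* decentralized algorithm is slow for all other values.

*Geometric Inhomogeneous Random Graphs* (GIRGs) [6] model networks that have both an underlying geometry and power-law degrees. Each vertex has a position and a weight, and the weight governs its expected degree. For a power-law exponent $\tau\in(2,3)$, the average distance in the giant component is $(1\pm o(1))L_n$ [7], where
$$L_n:=\frac{2\log\log n}{|\log(\tau-2)|}.$$
Bringmann et al. [8] proved that greedy routing attains this length, provided that vertices know the weights of their neighbors at least approximately.

Chiu, Kaufmann, Lakis and Schaller [9] asked whether positions alone are enough. They analyzed *geometric routing*, which always moves to the neighbor nearest to the target. For decay parameter $\alpha>\tau-1$, they showed that it succeeds with constant probability and that its main part takes at most $(1+o(1))L_n$ hops. Their argument relies on the longest edges of a vertex leading to heavy vertices. For $\alpha<\tau-1$ these edges mostly lead to light vertices. It was open whether this is an obstacle for one particular rule or for navigation by geometry as such.

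#### Our contributions

We answer this question for the class of all weight-agnostic protocols. The optimal performance is as follows.

| Regime | Hops | Total communication |
|---|---|---|
| $\alpha>\tau-1$ | $(1\pm o(1))L_n$ | $\Theta(\log\log n)$ |
| $\alpha=\tau-1$ | between $(1-o(1))L_n$ and $(2+o(1))L_n$ | $n^{o(1)}$ |
| $\alpha<\tau-1$ | $(2\pm o(1))L_n$ | $n^{\delta\pm o(1)}$ |

Here
$$\delta:=\min\Big\{\frac1d,\ \frac{(\alpha-1)(\tau-1-\alpha)}{\alpha}\Big\}.\tag{1}$$

- **Geometry suffices for every $\alpha>1$.** Passing to the common neighbors of two vertices effectively replaces $\alpha$ by $2\alpha$, and $2\alpha>\tau-1$ always holds.
- **For $\alpha<\tau-1$, hiding the weights doubles the route.** This holds even with unlimited headers and free backtracking.
- **For $\alpha<\tau-1$, hiding the weights forces polynomial communication.** In particular, any protocol with polylogarithmic headers needs $n^{\delta-o(1)}$ hops.

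The first row strengthens [9] from constant success probability to guaranteed delivery. We do not determine the optimal constant for hops on the line $\alpha=\tau-1$.

### 1.1 Related Works

#### Routing by geometry

Boguñá, Krioukov and claffy [4] observed in simulations that geometric routing has a navigable and a non-navigable parameter region. Boguñá and Krioukov [3] gave a mean-field analysis of its length. The closest rigorous works are [8] and [9]. From them we take the picture of an ascent followed by a descent, the ratio of weight to distance as a measure of progress, and the division into a start phase, a main part and an end phase. Guaranteed delivery by backtracking is proved in [8] for known weights. Fraigniaud and Giakkoupis [10] obtained polylogarithmic routing times on grids with power-law degrees.

#### Common neighbors

The link between strong ties and shared friends goes back to Granovetter [12]. It has been used to recognize long-range links and to reconstruct latent metrics from a whole graph [1, 11]. In our setting positions are known, and common neighbors serve to find heavy vertices online. Unlike lookahead routing [15], our protocol never reads the neighbor list of an unvisited vertex.

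#### Information complexity

Our communication bound uses the cut-and-paste property of Bar-Yossef et al. [2] and an inequality of Jayram [13]. We combine them along the lines of the lower bounds for distributed estimation by Braverman et al. [5]. Two features of routing need further arguments. Each edge is known to both of its endpoints, and the hidden heavy vertices are themselves participants in the protocol.

## 2 Preliminaries

### 2.1 Geometric Inhomogeneous Random Graphs (GIRGs)

Fix $d\ge1$, $\tau\in(2,3)$ and $\alpha\in(1,\infty)$, and put
$$\sigma:=\tau-2,\qquad \gamma:=1/\sigma,\qquad \kappa:=\tau-1-\alpha,\qquad \beta:=1-1/\alpha .$$

*Geometric space:* Let $\mathcal X$ be the $d$-dimensional torus of volume $n$ with the maximum norm. We write $B(v,r)$ for the ball of radius $r$ around the position of $v$.

*Vertices:* The vertices $v=(x_v,w_v)$ form a Poisson process on $\mathcal X\times[1,\infty)$ with intensity $\mu=dx\,f(w)\,dw$, where $f(w)=\Theta(w^{-\tau})$ is a probability density. We identify a region $Q\subseteq\mathcal X$ with $Q\times[1,\infty)$.

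*Edges:* Given the vertices, edges appear independently with probabilities
$$p(u,v)=\Theta\Big(h\Big(\frac{w_uw_v}{\|x_u-x_v\|^d}\Big)\Big),\qquad h(z):=\min\{1,z\}^\alpha .$$
For the lower bounds we assume that $p$ is non-decreasing in each weight, as it is for the standard choices.

*Source and target:* We add two vertices $s,t$ with weights $O(1)$ and distance $\Omega(n^{1/d})$. A uniformly random pair has these properties with probability arbitrarily close to one, so our asymptotically almost sure (a.a.s.) statements cover it too. The event $s\leftrightarrow t$ that they are connected has probability $\Omega(1)$ [8].

We write $N(v)$ for the neighborhood of $v$ in the resulting graph $G$, and
$$D_v:=\|x_v-x_t\|,\qquad \psi_v:=D_v^d/w_v .$$
Union bounds over Poisson vertices are taken with the Mecke formula.

### 2.2 Properties of GIRGs

The next two lemmas are proved in Appendix A. Parts (a)–(c) count Poisson vertices only.

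**Lemma 1.** *Let $v\ne t$ be a fixed vertex of weight $w$.*

- *(a) The expected number of its neighbors of weight at least $W>0$ is $O(wW^{-\sigma})$.*
- *(b) The expected number of its neighbors $u$ with $\psi_u\le y$ is $O(y\psi_v^{-\sigma})$.*
- *(c) If $\alpha<\tau-1$, the positions of its neighbors have intensity $O((w/\|x-x_v\|^d)^\alpha)$. If $\alpha=\tau-1$, this holds with an extra factor $\log n$.*
- *(d) Let $Q$ be a ball of volume $m\to\infty$. A.a.s. every vertex $u$ of $G[Q]$ has degree $O(w_u+\log m)$ in $G[Q]$, and degree $\Theta(w_u)$ if $w_u\ge\log^2m$.*

**Lemma 2 (Local connectivity).** *Fix $0<\zeta\le1/4$. Let $\rho\to\infty$ with $\rho=o(n^{1/d})$, and let $z\in\{s,t\}$. A.a.s., if $s\leftrightarrow t$, then the component of $z$ in $G[B(z,\rho)]$ contains every vertex of $B(z,\rho)$ of weight at least $\rho^\zeta$.*

### 2.3 Weight-Agnostic Protocols and Pair Routing

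*Weight-agnostic protocols:* Every vertex knows $n$, the model, $x_s$, $x_t$, its own position, the positions of its neighbors, and a shared random string. A single packet starts at $s$. Its holder either halts or writes a header and sends the packet to a neighbor. Vertices may remember all earlier visits, and computation is free. Our lower bounds also allow each vertex to know its own weight.

When we count *hops*, headers are unrestricted. As in Kleinberg's model [14], the holder can then know the neighbor lists of all earlier holders. When we count *communication*, headers are bit strings. The *cost* of a run is the number of hops plus the total length of the headers sent.

*Pair routing:* The state is a pair $(a,b)$. The packet is at $b$, and its header lists $N(a)$. Let $\Gamma:=(N(a)\cap N(b))\setminus\{s,t\}$. A *round* consists of two hops.

1. Move to the vertex $a'\in\Gamma$ nearest to $t$, carrying $\Gamma$.
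2. Move to the vertex $b'\in\Gamma\cap N(a')$ nearest to $t$, carrying $N(a')$.

The new state is $(a',b')$. This rule uses none of the model parameters.

For $\alpha>\tau-1$ we also use the *single variant*, in which $b=a$ and $b'=a'$. Its rounds are the hops of geometric routing in $G-\{s,t\}$.

## 3 Results

### 3.1 Weight-Agnostic Routing in GIRGs

**Theorem 3 (Geometry suffices).** *For every $\alpha>1$ there is a weight-agnostic protocol that delivers the packet whenever $s\leftrightarrow t$. Conditioned on $s\leftrightarrow t$, it a.a.s. takes at most $(2+o(1))L_n$ hops. For $\alpha>\tau-1$ there is such a protocol with at most $(1+o(1))L_n$ hops and cost $O(\log\log n)$.*

**Theorem 4 (The factor two is necessary).** *If $\alpha<\tau-1$, then a.a.s. any given weight-agnostic protocol must visit at least $(2-o(1))L_n$ distinct vertices to reach $t$. For arbitrary $\alpha>1$, the same holds with $(1-o(1))L_n$.*

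**Theorem 5 (Communication).** *Let $\delta$ be as in (1).*

- *(i) If $\alpha<\tau-1$ and $T\ge1$, then every weight-agnostic protocol reaches $t$ at cost at most $T$ with probability $O(Tn^{-\delta}\log^2n)$.*
- *(ii) If $\alpha\le\tau-1$, there is a weight-agnostic protocol with $O(\log n)$-bit headers that delivers whenever $s\leftrightarrow t$. Conditioned on $s\leftrightarrow t$, its cost is a.a.s. at most $n^{\delta+o(1)}$.*

### 3.2 Typical Trajectory

This subsection is informal and is not used in the proofs.

#### Why two lists are enough

Consider the neighbors of a vertex of weight $w$ at distance about $r$. Among them, weights of order $y\le r^d/w$ occur with frequency proportional to $y^{\alpha+1-\tau}$. Light vertices therefore dominate when $\alpha<\tau-1$. For the common neighbors of two similar vertices, the frequency becomes $y^{2\alpha+1-\tau}$, and heavy vertices always dominate.

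Pair routing thus follows the two phases of [8, 9], with two hops per scale. In the ascent, each round raises the weight to the power $\gamma$. In the descent, each round raises the distance to the power $\sigma$.

#### Why two lists are needed

Let $\alpha<\tau-1$. A vertex that has appeared in just one neighbor list has weight at least $W$ with probability $O(W^{-\kappa})$, wherever it lies. A heavy vertex must therefore be seen twice before it can be recognized, which halves the speed.

Recognizing it means finding one repeated entry among about $W^\kappa$ entries. As in set disjointness, this costs about $W^\kappa$ bits. An edge across the torus becomes available at weight $n^\beta$, which gives cost $n^{\beta\kappa}$. The alternative is to cross the torus in $n^{1/d}$ short steps.

### 3.3 Proof Overview

We state four lemmas and deduce Theorems 3, 4 and 5(i) from them. The lemmas are proved in Appendices B and C. Theorem 5(ii) is proved in Appendix D.

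#### 3.3.1 Where to Expect Common Neighbors

For a pair $(a,b)$ with $D_a\le D_b$, write
$$w=w_a,\quad D=D_a,\quad \psi=\psi_a,\quad \ell=\log\log w,\quad K=\log^2w,\quad X=|\log(\psi_a/\psi_b)| .$$
We call $X$ the *imbalance*. Let $\eta:=\frac14\min\{\sigma,1-\sigma\}$. The pair is *good* if

- (G1) $X\le\ell^3$;
- (G2) $\|x_a-x_b\|^d\le w^{\tau-1+\eta}$;
- (G3) $D^d\ge w^{\tau-1-\eta}$;
- (G4) $\min\{D,\|x_a-x_s\|\}^d\le w^3$.

Put $m:=\min\{D/2,\,w^{(\tau-1+\eta)/d}\}$. Let $\nu:=p(a,\cdot)p(b,\cdot)\mu$ be the intensity of common neighbors; in the single variant, let $\nu:=p(a,\cdot)\mu$. We write $A\approx A'$ if $|\log(A/A')|=O(\ell^3)$. Both lemmas below also hold for the single variant when $\alpha>\tau-1$.

**Lemma 6 (One round).** *Let $(a,b)$ be good and $w$ sufficiently large. There are a radius $r^*\le D-m$ with $\nu(B(t,r^*))=K$ and a set $\mathcal T\subseteq B(t,r^*)\times[1,\infty)$ with $\nu(\mathcal T)\ge K-O(1/K)$, such that:*

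- *(i) every $u\in\mathcal T$ satisfies $w_u\approx\min\{w^\gamma,\psi\}$, $\;D_u^d\approx\min\{D^d,\psi^{\tau-1}\}$ and $w_u\ge w^{\sigma/2}$;*
- *(ii) the values $\log\psi_u$ for $u\in\mathcal T$ lie in an interval of length $X+O(\ell)$;*
- *(iii) any two points $u,u'\in\mathcal T$ satisfy $p(u,u')=\Omega(1)$ and (G2)–(G4).*

**Lemma 7 (Trajectory lemma).** *Let $\rho=\log\log\log n$. Choose vertices $a,b\in B(s,\rho)$ with $D_a\le D_b$ as a function of $G[B(s,\rho)]$. A.a.s. the following holds. If $w_a$ and $w_b$ are within a factor $O(\log\rho)$ of $\rho^{d/(\tau-1)}$, then pair routing from $(a,b)$ produces, within $(1+o(1))L_n$ rounds, a vertex $a'\in B(t,\rho)$ of weight at least $\rho^{\sigma/4}$. Until then every round can be completed and decreases $D_a$.*

#### 3.3.2 Proof of Theorem 3

Let $\rho=\log\log\log n$. We apply Lemma 2 with $\zeta=\sigma/4$ and work on the event $s\leftrightarrow t$.

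*Start phase.* The packet explores the component of $s$ in $G[B(s,\rho)]$ by depth-first search. It selects the two vertices other than $s$ with the largest degrees in this subgraph, named so that $D_a\le D_b$.

A.a.s. the two largest weights in the ball are within a factor $\log\rho$ of $\rho^{d/(\tau-1)}$. By Lemma 2, the vertices with these weights belong to the explored component. By Lemma 1(d), the selected pair then satisfies the hypothesis of Lemma 7.

*Main part.* Run pair routing until $a'\in B(t,\rho)$. By Lemma 7, this a.a.s. takes at most $(2+o(1))L_n$ hops, and $w_{a'}\ge\rho^{\sigma/4}$.

*End phase.* Explore the component of $a'$ in $G[B(t,\rho)]$. By Lemma 2 it a.a.s. contains $t$.

Both balls a.a.s. contain $O(\rho^d)$ vertices, so the start and end phases take $\rho^{O(1)}=o(\log\log n)$ hops. If a required vertex does not exist, a round fails to decrease $D_a$, or the end phase misses $t$, the protocol searches the whole component. This guarantees delivery.

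For $\alpha>\tau-1$, use the single variant from the vertex of largest degree. Each round then takes one hop and $O(1)$ bits, and the two local searches cost $\rho^{O(1)}$. ∎

#### 3.3.3 What a Protocol Can Learn

Fix a protocol and its random string. Let $v_0=s,v_1,\dots$ be the distinct vertices visited before $t$, in order of first visit. At the first visit to $v_j$ we reveal its weight, and then the positions of its neighbors. The information revealed so far determines $v_{j+1}$.

A neighbor of $v_j$ other than $s,t$ is *fresh* if it is adjacent to none of $v_0,\dots,v_{j-1}$. Let $\Lambda_j$ be the greatest length of an edge from $v_j$ to a fresh neighbor or to $t$, or $0$ if there is no such edge.

**Lemma 8 (Fresh neighbors).**

- *(i) Condition on everything revealed up to and including $w_{v_j}$. The fresh neighbors of $v_j$ form a Poisson process of intensity at most $p(v_j,\cdot)\mu$, and $v_j$ is adjacent to $t$ with probability $p(v_j,t)$. If $\alpha<\tau-1$ and $r\ge1$, then $\Lambda_j\ge r$ with probability $O(w_{v_j}^\alpha r^{-d(\alpha-1)})$.*
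- *(ii) Let $\alpha<\tau-1$, and condition also on the positions of the neighbors of $v_j$. Each fresh neighbor of $v_j$ has weight at least $W$ with probability $O(W^{-\kappa})$.*

The next lemma bounds what can be gained by comparing neighbor lists.

**Lemma 9 (Weights of visited vertices).** *Stop the protocol when it reaches $t$, or when its next hop would raise the cost above $T\ge1$. Let $S$ be the set of visited vertices. For every measurable $F\ge0$,*
$$\mathbb E\sum_{u\in S\setminus\{s,t\},\ w_u>2}F(w_u)\ \le\ O(T\log n)\int_2^\infty F(W)\,W^{\alpha-\tau}\,dW .$$

#### 3.3.4 Proof of Theorem 4

Let $\alpha<\tau-1$. Fix $\theta>\sqrt\gamma$ and put $M_j:=(\log n)^{\theta^j}$. Let $J$ be the largest integer with $M_{J+2}\le n^{\beta/4}$, so that $J=(1-o(1))\log\log n/\log\theta$.

We verify $O(J)$ statements in the order in which they are revealed. For each, the probability that it is the first to fail is at most $(\log n)^{-\Omega(1)}$. Hence a.a.s. all of them hold for as long as the protocol runs.

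*Ascent.* For $j=0,\dots,J$ the statements are:

- $(A_j)$: $w_{v_j}\le M_j$.
- $(A'_j)$: all fresh neighbors of $v_j$ have weight at most $M_{j+2}$, and $\Lambda_j<n^{1/(2d)}$.

Statement $(A_0)$ is clear. Given $(A_j)$, Lemmas 1(a) and 8(i) bound the failure probability of $(A'_j)$ by
$$O\big(M_j^{1-\sigma\theta^2}+M_j^\alpha n^{-(\alpha-1)/2}\big).$$
This is small enough because $\sigma\theta^2>1$ and $M_j^\alpha\le n^{(\alpha-1)/4}$.

The vertex $v_{j+1}$ is a fresh neighbor of some $v_i$ with $i\le j$. If $i<j$, its weight is at most $M_{i+2}\le M_{j+1}$. If $i=j$, then by Lemma 8(ii) its weight exceeds $M_{j+1}$ with probability $O(M_{j+1}^{-\kappa})$. This gives $(A_{j+1})$.

It follows that all neighbors of $v_0,\dots,v_J$ lie within distance $(J+1)n^{1/(2d)}=o(D_s)$ of $s$ and have weight at most $n^{1/4}$. None of them is $t$, and all of them have $\psi\ge M_J$.

*Descent.* Write $u_i:=v_{2J+1-i}$. For $i=J,J-1,\dots,2$ the statements are:

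- $(B_i)$: $\psi_{u_i}\ge M_i$.
- $(B'_i)$: $u_i$ is not adjacent to $t$, and each of its fresh neighbors $u$ has $\psi_u\ge M_{i-2}$ and $D_u^d\ge2^{-d}M_i$.

We have just shown $(B_J)$. Assume $(B_i)$ and apply Lemma 8(i). The edge to $t$ has probability $O(M_i^{-\alpha})$. By Lemma 1(b), a fresh neighbor with $\psi_u<M_{i-2}$ exists with probability $O(M_{i-2}^{1-\sigma\theta^2})$. Since $D_{u_i}^d\ge M_i$, the ball $B(t,M_i^{1/d}/2)$ is at distance at least $D_{u_i}/2$ from $u_i$. By Lemma 1(c), it contains a fresh neighbor with probability $O(M_i^{1-\alpha})$. This gives $(B'_i)$.

If $u_{i-1}$ was seen before the visit to $u_i$, the earlier statements give $\psi_{u_{i-1}}\ge M_{i-1}$. Otherwise it is a fresh neighbor of $u_i$, and $(B_{i-1})$ can fail only if its weight exceeds $2^{-d}M_i/M_{i-1}$. By Lemma 8(ii), this has probability $O(M_{i-1}^{-\kappa(\theta-1)})$.

So a.a.s. none of the first $2J$ visited vertices is adjacent to $t$. Letting $\theta\downarrow\sqrt\gamma$ gives the bound $(2-o(1))L_n$.

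For arbitrary $\alpha$, take $\theta>\gamma$, and use $M_{j+1}$ in $(A'_j)$ and $M_{i-1}$ in $(B'_i)$. Then $(A_{j+1})$ and $(B_{i-1})$ follow without Lemma 8(ii). All other estimates use only upper bounds on $p$, so they hold with $\alpha$ replaced by any smaller exponent in $(1,\tau-1)$. Letting $\theta\downarrow\gamma$ gives $(1-o(1))L_n$. ∎

#### 3.3.5 Proof of Theorem 5(i)

Stop the protocol as in Lemma 9. Let $r\ge1$, $W_0:=r^{d\beta}$ and $F(W):=\min\{1,(W/W_0)^\alpha\}$. By Lemma 8(i),
$$\mathbb E\,\#\{j:\Lambda_j\ge r\}=O\Big(\mathbb E\sum_jF(w_{v_j})\Big).$$
The source and the vertices of weight at most $2$ contribute $O(TW_0^{-\alpha})$, which is $O(TW_0^{-\kappa})$. Since $\alpha<\tau-1<2\alpha$, we have $\int_0^\infty F(W)W^{\alpha-\tau}dW=O(W_0^{-\kappa})$. Lemma 9 therefore gives
$$\mathbb E\,\#\{j:\Lambda_j\ge r\}=O\big(T r^{-d\beta\kappa}\log n\big).$$
For $r<1$ the count is at most $T+1$. Integrating over $0<r<D_s$ and using $d\delta=\min\{1,d\beta\kappa\}$ yields
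$$\mathbb E\sum_j\min\{\Lambda_j,D_s\}=O\big(TD_s^{1-d\delta}\log^2n\big).$$

Each $v_j$ with $j\ge1$ is a fresh neighbor of an earlier vertex. So if the packet reaches $t$, there is an $s$–$t$ path whose edge lengths are bounded by $\Lambda_j$'s with distinct indices. The last sum is then at least $D_s$. Markov's inequality and $D_s=\Omega(n^{1/d})$ finish the proof. ∎

## A Proofs of Section 2.2

**Proof of Lemma 1.**

(a) Since $\alpha>1$, we have $\int h(wz/\|x\|^d)\,dx=O(wz)$. Integrate against $z^{-\tau}dz$ over $z\ge W$.

(b) A vertex of weight $z$ with $\psi_u\le y$ lies in $B(t,(yz)^{1/d})$, which has volume $O(yz)$. We split the weights into three ranges.

- Weights $z\ge\psi_v$ contribute $O\big(\int_{\psi_v}^\infty yz^{1-\tau}dz\big)=O(y\psi_v^{-\sigma})$.
- If $z<\psi_v$ and $yz\le(D_v/2)^d$, the edge probability is $O((z/\psi_v)^\alpha)$. These weights contribute $O\big(y\psi_v^{-\alpha}\int_0^{\psi_v}z^{1+\alpha-\tau}dz\big)=O(y\psi_v^{-\sigma})$.
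- The remaining range $2^{-d}w\psi_v/y<z<\psi_v$ is empty unless $w<2^dy$. By (a), it contributes $O(w^{1-\sigma}y^\sigma\psi_v^{-\sigma})=O(y\psi_v^{-\sigma})$.

(c) Put $\vartheta=w/\|x-x_v\|^d\ge1/n$. The intensity is $O\big(\int_1^\infty h(\vartheta z)z^{-\tau}dz\big)$. For $\alpha<\tau-1$, use $h(\vartheta z)\le(\vartheta z)^\alpha$. For $\alpha=\tau-1$, use this bound when $z\le n$ and $h\le1$ when $z>n$.

(d) A.a.s. all weights in $Q$ are at most $m$. For a vertex of weight $w\le m$ in $Q$, the number of its Poisson neighbors in $Q$ is Poisson distributed with mean $\Theta(w)$. Apply Chernoff bounds and a union bound. ∎

**Proof of Lemma 2.** Call the vertices of weight at least $\rho^\zeta$ in $B(z,\rho)$ *hubs*. Tile the ball by cubes of volume $\Theta(\rho^{2\zeta})$. A.a.s. each cube contains $\Theta(\rho^{\zeta(3-\tau)})$ hubs. Hubs in equal or touching cubes are adjacent with probability $\Omega(1)$. Any two such hubs therefore have a hub as a common neighbor, except with probability $\exp(-\rho^{\Omega(1)})$. So a.a.s. all hubs are in one component, and it remains to connect $z$ to a hub.

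Fix $\varepsilon>0$. Choose a large constant $W>\max\{w_s,w_t\}$ and then a large constant $k$. Call a vertex *light* if its weight is below $W$. The expected number of edges longer than $r$ at a light vertex tends to $0$ as $r\to\infty$, uniformly in $n$. Hence there are constants $1=r_0<\dots<r_{k+1}$, with gaps at least $1$, such that the following event $\mathcal E$ has probability at least $1-\varepsilon$: for all $i\le k$, no light vertex in $B(z,r_i)$ has a neighbor outside $B(z,r_{i+1})$.

Reveal the subgraph of light vertices in $B(z,r_k)$, and let $C$ be the component of $z$ in it. Let $\mathcal H$ be the event that $C$ has a non-light neighbor in $B(z,r_{k+1})$.

Suppose that $s\leftrightarrow t$ and $\mathcal E$ hold but $\mathcal H$ fails. A path from $z$ to the other terminal must then leave $C$ through a light vertex outside $B(z,r_k)$. By $\mathcal E$, the set $C$ meets each shell $B(z,r_i)\setminus B(z,r_{i-1})$ for $1\le i\le k$. It thus contains at least $k/2$ vertices at mutual distance at least $1$. Given any such $C$, the balls of radius $1/2$ around these vertices show that $\mathcal H$ fails with probability at most $\exp(-\Omega(kW^{1-\tau}))\le\varepsilon$. Hence $\mathbb P[s\leftrightarrow t,\ \neg\mathcal H]\le2\varepsilon$.

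Now reveal the non-light vertices in order of increasing weight. On $\mathcal H$, let $u_0$ be the first one that witnesses $\mathcal H$. Given $u_i$ of weight $y<\rho^\zeta$, let $u_{i+1}$ be its lightest neighbor with weight in $[2y,4y]$ and within distance $y^{2/d}$. Vertices heavier than $u_i$ are still unrevealed, so $u_{i+1}$ exists except with probability $\exp(-\Omega(y^{3-\tau}))$. As $y\ge2^iW$, these probabilities sum to at most $\varepsilon$ for large $W$.

The chain reaches weight $\rho^\zeta$ while staying within distance $r_{k+1}+O(\rho^{2\zeta/d})<\rho$ of $z$. Since $\varepsilon$ was arbitrary, the lemma follows. ∎

## B The Trajectory of Pair Routing

### B.1 Proof of Lemma 6

*The intensity.* Let $U:=B(t,D-m)$ and $R(x):=\|x-x_a\|^d$. For $x\in U$ we claim that
$$\|x-x_b\|=\Theta\big((D_b/D_a)\,\|x-x_a\|\big).$$
If $m=D/2$, the distances from $x$ to $a$ and $b$ are $\Theta(D_a)$ and $\Theta(D_b)$. Otherwise $\|x_a-x_b\|\le m\le D/2$ by (G2). Then $D_b=\Theta(D_a)$, and the two distances are at least $m$ and differ by at most $m$. This proves the claim.

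Put $\lambda:=\psi_a/\psi_b$, and parametrize the weight $y$ of a point at $x$ by $z:=wy/R(x)$. On $U$, the claim gives
$$\nu(dx,dz)=\Theta\big((w/R(x))^{\tau-1}g(z)\big)\,dx\,dz\quad\text{for } z\ge w/R(x),$$
where $g(z):=z^{-\tau}h(z)h(\lambda z)$. In the single variant, $\lambda=1$ and $g(z):=z^{-\tau}h(z)$.

Let $z_-:=\min\{1,1/\lambda\}$ and $z_+:=\max\{1,1/\lambda\}$, so that $\log(z_+/z_-)=X$. Above $z_+$ we have $g(z)=z^{-\tau}$. Below $z_-$, the function $g$ is proportional to $z^{2\alpha-\tau}$, or to $z^{\alpha-\tau}$ in the single variant. In either case this exponent exceeds $-1$. Hence $I:=\int_0^\infty g$ is finite, and $I\approx1$ by (G1). Moreover, for a suitable constant $C$, all but a fraction $K^{-2}$ of this integral comes from
$$z\in[z_-K^{-C},\,z_+K^C].\tag{2}$$

By (G3) and (G1), on $U$ we have $w/R(x)\le w/m^d\le2^dw^{\eta-\sigma}=o(z_-)$. The constraint $z\ge w/R(x)$ thus removes only a fraction $o(1)$ of the integral. Set
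$$Z:=(Iw^{\tau-1})^\gamma\approx w^{1+\gamma}.$$
Then the spatial density of $\nu$ on $U$ is $\Theta(Z^\sigma R(x)^{-1-\sigma})$. Integration gives
$$\nu(\{x\in U:R(x)\ge R_0\})=O((Z/R_0)^\sigma)\quad\text{for } R_0>0,\tag{3}$$
$$\nu(B(t,D-r))=\Theta((Z/r^d)^\sigma)\quad\text{for } m\le r\le D/2,\tag{4}$$
$$\nu(B(t,r))=\Theta\big((r/D)^d(Z/D^d)^\sigma\big)\quad\text{for } r\le D/2.\tag{5}$$
For the lower bound in (4), use the ball of radius $r$ centered at distance $2r$ from $a$ on a shortest segment to $t$.

*The radius.* Since $1+\gamma>\tau-1+\eta$, equation (4) gives $\nu(U)\ge w^{\Omega(1)}>K$. By continuity there is $r^*\le D-m$ with $\nu(B(t,r^*))=K$. Define
$$R_*:=\min\{Z,D^d\},\qquad Y_*:=D^d\min\{1,(D^d/Z)^\sigma\}.$$
We show that all points of $B(t,r^*)$, outside a set of $\nu$-mass $O(1/K)$, satisfy
$$R(x)=R_*K^{\pm O(1)}\qquad\text{and}\qquad\|x-x_t\|^d=Y_*K^{\pm O(1)}.\tag{6}$$

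*Case $r^*\ge D/2$.* By (4), $(D-r^*)^d=\Theta(ZK^{-\gamma})$. So $R(x)=\Omega(ZK^{-\gamma})$ throughout the ball, and $D^d=\Omega(ZK^{-\gamma})$. In particular, $R_*$ and $Y_*$ are within factors $K^{O(1)}$ of $Z$ and $D^d$, respectively. By (3), the points with $R(x)>ZK^\gamma$ have mass $O(1/K)$. By (5), so do the points with $\|x-x_t\|^d<D^dK^{-2}$.

*Case $r^*<D/2$.* By (5), $Z\ge D^d$ and $(r^*)^d=\Theta(KY_*)$. Throughout the ball, $R(x)=\Theta(D^d)=\Theta(R_*)$. By (5) again, the points with $\|x-x_t\|^d<Y_*/K$ have mass $O(1/K)$.

*The set $\mathcal T$.* Let $\mathcal T$ consist of the points of $B(t,r^*)$ that satisfy (2) and (6). Its mass is $K-O(1/K)$. For $u\in\mathcal T$,
$$\log\psi_u=\log(wY_*/R_*)-\log z\pm O(\ell),$$
which together with (2) proves (ii). Furthermore,
$$w_u\approx R_*/w\approx\min\{w^\gamma,\psi\},\qquad D_u^d\approx Y_*\approx\min\{D^d,\psi^{\tau-1}\}.$$
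By (G3), $\psi\ge w^{3\sigma/4}$, so $w_u\ge w^{\sigma/2}$. This proves (i). It also shows that every factor hidden by $\approx$ is $w_u^{o(1)}$.

If $Z\le D^d$, then $\min\{R_*,Y_*\}=Z\approx w^{1+\gamma}$ and $w_u\approx w^\gamma$. Otherwise $\min\{R_*,Y_*\}=Y_*\approx\psi^{\tau-1}$ and $w_u\approx\psi$. In both cases,
$$\min\{R_*,Y_*\}\approx w_u^{\tau-1}.$$
This gives (G3) for $u$. By (6) and the triangle inequality through $a$ or $t$, any $u,u'\in\mathcal T$ satisfy $\|x_u-x_{u'}\|^d\le w_u^{\tau-1+o(1)}$. This gives (G2). It also gives $p(u,u')=\Omega(1)$, because $w_{u'}\approx w_u$ and $\tau-1<2$.

It remains to check (G4). If $Z>D^d$, then $D_u^d\approx w_u^{\tau-1}$, which suffices. If $Z\le D^d$, then $w_u\approx w^\gamma$, and the distance from $u$ to $\{s,t\}$ is at most $w^{3/d}+w_u^{2/d}\le w_u^{3/d}$. ∎

### B.2 Proof of Lemma 7

The initial pair is good. It also satisfies $X\le\ell^2$, $w\ge\rho^{d/2}$ and $m>2\rho$.

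For a good pair, call the members of $\Gamma\cap B(t,r^*)$ *candidates*. A round is *regular* if there are at least $K/2$ candidates, all of them lie in $\mathcal T$, and $b'$ exists and is a candidate. We follow the process until it reaches $B(t,\rho)$, a round is irregular, or (G1) fails. By Lemma 6(iii), regular rounds preserve (G2)–(G4).

*Deterministic progress.* Consider a sequence of regular rounds from good pairs, and apply Lemma 6(i).

While $w^\gamma\le\psi$, the next weight is $w^{\gamma\pm o(1)}$, so $\ell$ increases by $\log\gamma\pm o(1)$. The first round with $w^\gamma>\psi$ changes $\ell$ by $O(1)$. Any round with $w^\gamma>\psi$ produces a pair with $D^d=w^{\tau-1\pm o(1)}$, and hence with $\psi=w^{\sigma\pm o(1)}<w^\gamma$. So all later rounds are of this kind, and each decreases $\ell$ by $\log\gamma\pm o(1)$.

By (G3), $\ell\le\log\log n$. There are thus at most $(1+o(1))L_n$ rounds. By induction, every pair with $D>\rho$ has $w\ge\rho^{d/2}$: weights increase during the ascent, and $D^d\le w^2$ afterwards. Hence the first vertex $a'\in B(t,\rho)$ has weight at least $\rho^{d\sigma/4}$.

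Let $\ell_k$ be the value of $\ell$ at the start of round $k$. Every unit interval contains $O(1)$ of these values, and all of them are at least $\log\log\rho^{d/2}\to\infty$. For each constant $c>0$ we therefore have, uniformly over all runs,
$$\sum_k e^{-c\sqrt{\ell_k}}=o(1).\tag{7}$$

It remains to show that a.a.s. all rounds are regular and (G1) persists.

*There are enough candidates.* For a fixed good pair, the number of candidates is Poisson with mean $K$. It is below $K/2$ with probability at most $e^{-K/8}$. By (G2) and (G4), the expected number of good pairs in $G$ with $w_a\in[W,2W]$ is $O(W^5)$. The sum of $W^5e^{-(\log^2W)/8}$ over dyadic $W\ge\rho^{d/2}$ is $o(1)$. So a.a.s. *every* good pair of weight at least $\rho^{d/2}$ has enough candidates. We do not condition on this event.

*Exposure.* Let $U_0$ be the open ball around $t$ of radius $D_s-\rho$. For $k\ge1$, let $U_k$ be the open ball around $t$ whose radius is the value of $D_a$ at the start of round $k$. We maintain the following invariant before round $k$:

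> Given the history, the vertices in $U_k$ other than $t$ form a Poisson process of intensity at most $\mu$. Their edges to each other and to the current pair are unrevealed.

This holds initially, since only $G[B(s,\rho)]$ has been revealed. As $r^*\le D-m$, we have $B(t,r^*)\subseteq U_k$; for $k=0$ this uses $m>2\rho$.

In round $k$, reveal the candidates with their weights, and the edges from $a'$ to the other candidates. By the marking theorem, the non-candidates in $B(t,r^*)$ form an independent Poisson process of intensity at most $\mu$. The ball $U_{k+1}$ lies in $B(t,r^*)$ and contains no candidate. So the invariant is preserved.

Given the history, a candidate outside $\mathcal T$ exists with probability $O(1/K)$. If there are at least $K/2$ candidates and all lie in $\mathcal T$, then $a'$ is adjacent to another candidate except with probability $e^{-\Omega(K)}$. Since $K=e^{2\ell_k}$, these conditional probabilities sum to $o(1)$ by (7). Thus a.a.s. no round is irregular. This completes the proof for the single variant, where $X=0$.

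*The imbalance stays small.* By Lemma 6(ii), a regular round gives a new imbalance $X'\le X+O(\ell)$. Split $\mathcal T$ into two classes according to the two halves of the interval in Lemma 6(ii). Call a regular round *halving* if $a'$ and $b'$ are in the same class. Such a round gives $X'\le X/2+O(\ell)$.

We claim that, given the history, a round is regular and not halving with probability at most $1-\Omega(1)$. Let $\nu'$ be the conditional intensity of the candidates in $\mathcal T$. If its total mass is at most $1$, the round is regular with probability at most $2/K$.

Otherwise take a ball around $t$ of $\nu'$-mass $1$. One class has mass at least $1/2$ in this ball. With probability at least $e^{-1}/8$, the ball contains exactly two candidates from $\mathcal T$, both of that class. They are adjacent with probability $\Omega(1)$. If this happens and the round is regular, they are $a'$ and $b'$. This proves the claim.

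Divide the run into blocks, each ending with its first halving round. A block starting at round $k$ begins with $\lceil\sqrt{\ell_k}\rceil$ regular non-halving rounds with conditional probability $e^{-\Omega(\sqrt{\ell_k})}$. By (7), a.a.s. no block does.

Suppose that $X\le\ell_k^2$ at the start of a block. Within the block, $\ell=\ell_k\pm O(\sqrt{\ell_k})$ and $X\le\ell_k^2+O(\ell_k^{3/2})$, so (G1) holds. After its halving round,
$$X\le\ell_k^2/2+O(\ell_k^{3/2})\le\ell^2,$$
where $\ell$ is the new value. By induction over the blocks, (G1) never fails. ∎

## C Proofs of Section 3.3.3

### C.1 Proof of Lemma 8

Call a vertex *seen* once it has appeared in a revealed neighbor list. Suppose the lists of $v_0,\dots,v_{j-1}$ have been revealed. By induction on $j$ and the marking theorem, the conditional law of the Poisson vertices has the following form.

- The unseen vertices form a Poisson process of intensity $\prod_{i<j}(1-p(v_i,\cdot))\,\mu$.
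- The weights of the seen, unvisited vertices are independent of this process and of each other. Each has density proportional to $f$ times the likelihood of its revealed edges and non-edges.
- Given all positions and weights, the unrevealed edges are independent with their original probabilities.

Indeed, the choice of $v_j$ is a function of the revealed information. Revealing its weight does not affect the other weights. Revealing its list then adds one independent mark to every other unvisited vertex.

This proves (i), apart from the bound on $\Lambda_j$. That bound follows by integrating Lemma 1(c) over $\|x-x_v\|\ge r$. If $D_{v_j}\ge r$, the edge to $t$ adds only $O(w_{v_j}^\alpha r^{-d\alpha})$.

For (ii), the weight $y$ of a fresh neighbor at position $x$ has density proportional to
$$f(y)\,p(v_j,(x,y))\prod_{i<j}\big(1-p(v_i,(x,y))\big).$$
The product is non-increasing in $y$. Dropping it and renormalizing can therefore only increase tail probabilities. Also $1\le p(v_j,(x,y))/p(v_j,(x,1))\le O(y^\alpha)$. Hence the probability of $y\ge W$ is $O\big(\int_W^\infty y^{\alpha-\tau}dy\big)=O(W^{-\kappa})$. ∎

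### C.2 Jayram's Inequality

For distributions on a finite set, let $H^2(P,Q):=\|\sqrt P-\sqrt Q\|_2^2$. We include Jayram's proof of the following inequality for completeness.

**Lemma 10 ([13]).** *Let $I$ be finite, and let $(P_A)_{A\subseteq I}$ be distributions with $P_AP_B=P_\emptyset P_{A\cup B}$ pointwise for all disjoint $A,B$. Then*
$$H^2(P_\emptyset,P_I)\le4\sum_{i\in I}H^2(P_\emptyset,P_{\{i\}}).$$

*Proof.* Add dummy indices so that $|I|$ is a power of two. The hypothesis gives $H^2(P_A,P_B)=H^2(P_\emptyset,P_{A\cup B})$ for disjoint $A,B$. For a partition into $k\ge2$ blocks $A_1,\dots,A_k$, expanding squared Euclidean distances gives
$$\sum_{i<j}H^2(P_{A_i},P_{A_j})\le k\sum_iH^2(P_\emptyset,P_{A_i}).$$
Let $e_b$ be the average of $H^2(P_\emptyset,P_A)$ over all $A$ of size $b$. Averaging over partitions into $k=|I|/b$ equal blocks gives $e_{2b}\le2e_b/(1-1/k)$. Hence
$$e_{|I|}\le|I|\,e_1\prod_{j\ge1}(1-2^{-j})^{-1}\le4|I|\,e_1 .\qquad∎$$

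### C.3 Proof of Lemma 9

We may assume that $T$ is an integer. Fix the positions of all $N$ vertices and, until Step 3, their weights. The edge indicators $\xi_{uv}$ are then independent, with means $p_{uv}>0$.

*Step 1: Total information.* A message consists of a recipient and a header. A message sequence of cost at most $T$ is a word of length at most $T$ over $N+2$ letters, so there are at most $(N+3)^T$ of them. The sequence determines $S$. Let the *record* $\Pi$ consist of the message sequence together with $G[S]$.

Fix a possible record $\pi$. Whether a vertex $v\in S$ acts as $\pi$ prescribes depends only on the edges at $v$. This includes the condition that the last holder stops. Therefore
$$\{\Pi=\pi\}=\{G[S]\text{ is as in }\pi\}\cap\bigcap_{v\in S}\big\{(\xi_{uv})_{u\notin S}\in\mathcal R_v\big\}\tag{8}$$
for suitable sets $\mathcal R_v=\mathcal R_v(\pi)$. These events involve disjoint sets of edges and so are independent. Given $\Pi=\pi$, the row $(\xi_{uv})_{u\notin S}$ has its original product law conditioned on $\mathcal R_v$. Its Kullback–Leibler divergence from that law is $\log(1/\mathbb P[\mathcal R_v])$.

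Let $\hat p_{uv}:=\mathbb P[\xi_{uv}=1\mid\Pi]$, and let $\mathrm{kl}$ denote the divergence between Bernoulli laws. The divergence from a product law is at least the sum of the divergences of the marginals. Hence
$$\mathcal I:=\sum_{v\in S}\sum_{u\notin S}\mathrm{kl}(\hat p_{uv}\|p_{uv})\le\sum_{v\in S}\log\frac1{\mathbb P[\mathcal R_v]}.$$
By (8),
$$\mathbb E\,e^{\mathcal I}\le\sum_\pi\mathbb P[G[S]\text{ is as in }\pi]\le(N+3)^T,$$
because for each message sequence the probabilities of the possible graphs on its set $S$ sum to at most one. Jensen's inequality gives
$$\mathbb E\,\mathcal I\le T\log(N+3).\tag{9}$$

*Step 2: Making one vertex heavy.* Fix $u\notin\{s,t\}$ with $w_u\le2$, and fix $W>2$. Write $p_v:=p_{uv}$, and let $p'_v$ be the probability of the same edge when $w_u$ is replaced by $W$. Then $p_v\le p'_v\le O(W^\alpha)p_v$.

Define the *stopped record* $\Pi^u$ as follows. If $u\notin S$, it equals $\Pi$. Otherwise it consists of the messages up to and including the first one sent to $u$, together with the graph induced by the vertices visited before $u$.

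For a set $A$ of vertices other than $u$, let $P_A$ be the law of $\Pi^u$ when the edges $uv$ with $v\in A$ have probabilities $p'_v$. Write $P_{\rm all}$ when $A$ contains all vertices other than $u$. Since $u$ takes no action in $\Pi^u$, this is the law of $\Pi^u$ when $w_u=W$.

The factorization (8) also holds for stopped records, with $S$ replaced by the set of vertices visited before $u$. The edge $uv$ occurs only in the factor belonging to $v$. So the laws $P_A$ satisfy the hypothesis of Lemma 10.

Put $r_v:=(p'_v-p_v)/(1-p_v)$, or $r_v:=0$ if $p_v=1$. Then $0\le r_v\le p'_v$. The likelihood ratio for changing the single edge $uv$ is $1-r_v+r_v\xi_{uv}/p_v$. With $q_v:=\mathbb P[\xi_{uv}=1\mid\Pi^u]$ under the unchanged law, we get
$$P_{\{v\}}/P_\emptyset=1-r_v+r_vq_v/p_v .$$
The function $x\mapsto(\sqrt x-1)^2$ is convex and vanishes at $1$. Hence
$$H^2(P_\emptyset,P_{\{v\}})\le r_v\,\mathbb E\big(\sqrt{q_v/p_v}-1\big)^2\le O(W^\alpha)\,\mathbb E\big(\sqrt{q_v}-\sqrt{p_v}\big)^2 .\tag{10}$$

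On $\{u\notin S\}$ we have $q_v=\hat p_{uv}$. The last square is then at most $\mathrm{kl}(\hat p_{uv}\|p_{uv})$, and it vanishes for $v\notin S$. On $\{u\in S\}$ we bound the square by $q_v+p_v$. This event is determined by $\Pi^u$, so $q_v$ can be replaced by $\xi_{uv}$ inside the expectation. Define
$$Y_u:=\mathbf 1_{u\notin S}\sum_{v\in S}\mathrm{kl}(\hat p_{uv}\|p_{uv})+\mathbf 1_{u\in S}\Big(1+\sum_{v\ne u}(\xi_{uv}+p_{uv})\Big).$$
Every event $E$ satisfies $P_{\rm all}(E)\le2P_\emptyset(E)+2H^2(P_\emptyset,P_{\rm all})$. Taking $E=\{u\in S\}$ and using Lemma 10 and (10), we obtain
$$P_{\rm all}(u\in S)\le O(W^\alpha)\,\mathbb E\,Y_u.\tag{11}$$

*Step 3: Summing over the vertices.* The left side of (11) does not depend on the original weight $w_u\in[1,2]$. Average (11) over that weight, using $\int_1^2f=\Omega(1)$, and over all other weights. Still conditionally on the positions, this gives
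$$\mathbb P[u\in S\mid w_u=W]\le O(W^\alpha)\,\mathbb E[Y_u\mathbf 1_{w_u\le2}].$$
Multiply by $F(W)f(W)$, integrate over $W>2$, sum over $u\notin\{s,t\}$, and average over the positions. It remains to prove $\mathbb E\sum_uY_u\mathbf 1_{w_u\le2}=O(T\log n)$.

Let $\Delta$ be the maximum of $\sum_v(\xi_{uv}+p_{uv})$ over the Poisson vertices $u$ with $w_u\le2$, or $0$ if there are none. Then
$$\sum_uY_u\mathbf 1_{w_u\le2}\le\mathcal I+T(1+\Delta).$$
By (9), $\mathbb E\,\mathcal I=O(T\log n)$.

For an indicator $\xi$ with mean $p$ we have $\mathbb Ee^{\xi+p}-1=O(p)$. Also $\int p(u,\cdot)\,d\mu=O(1)$ when $w_u\le2$. By Campbell's formula, each sum in the definition of $\Delta$ therefore has a bounded exponential moment. The Mecke formula gives $\mathbb Ee^\Delta=O(n)$, so $\mathbb E\Delta=O(\log n)$. ∎

## D Proof of Theorem 5(ii)

Here $\alpha\le\tau-1<2$, so $\beta<1/2$ and $0\le\kappa<1$. Fix a constant $A>2/(1-2\beta)$ and a small $\varepsilon>0$, and put $\omega:=n^\varepsilon$ and $\rho:=\omega^A$. We give a protocol of cost $n^{\delta+O(\varepsilon)}$. The theorem follows by letting $\varepsilon\to0$ sufficiently slowly.

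*Ranks.* By Lemma 1(d), there are constants $C_1,C_2$ such that a.a.s. the following holds for all $W\ge\omega$. Vertices with weight in $[C_1W,2C_1W]$ have degree in $[W,C_2W]$, and vertices with degree in $[W,C_2W]$ have weight $\Theta(W)$. We say that a vertex *has rank $W$* if its degree is in $[W,C_2W]$. A visited vertex can test this. We use only ranks of the form $2^i\omega\le n$.

*Probes.* A vertex $v$ of rank $W_0$ *probes* a ball $Q$ for rank $W$ as follows. It sends the packet to its neighbors in $Q$ in uniformly random order. Each of them returns the packet unless it has rank $W$.

Suppose that $\|x-x_v\|^d=\Theta(R)$ throughout $Q$, where $R\ge W_0W$, and put $M:=\mathrm{Vol}(Q)(W_0/R)^\alpha$. By Lemma 1(c), a vertex of weight $\Theta(W_0)$ at $x_v$ has $O(M\log n)$ neighbors in $Q$ in expectation. The expected number of those with weight in $[C_1W,2C_1W]$ is $\Omega(MW^{-\kappa})$. We use two kinds of probes.

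- *Short probe.* Take $W\in\{W_0,2W_0\}$ and $R=r^d=W_0W$, where $2r\le D_v$. The ball $Q$ has radius $r$ and is centered at distance $2r$ from $v$ on a shortest segment to $t$. Then $MW^{-\kappa}=\Theta(W_0^{3-\tau})$. The distance to $t$ drops by an amount between $r$ and $3r$.
- *Long probe.* Take $D_v=\Omega(\rho)$, $W_0=\Theta(D_v^{d\beta}\omega)$, $W=\omega$, $R=D_v^d$ and $Q=B(t,D_v/2)$. Then $R\ge W_0W$ by the choice of $A$, and $MW^{-\kappa}=\Theta(\omega^{\alpha-\kappa})$.

In both cases $MW^{-\kappa}\ge n^{\Omega(\varepsilon)}$. By Chernoff bounds, both neighbor counts satisfy their estimates except with probability $\exp(-n^{\Omega(\varepsilon)})$. Each vertex has $O(\log n)$ possible probes, so a.a.s. the estimates hold for all probes simultaneously. In such a graph every probe succeeds, and its expected number of hops is $O(W^\kappa\log n)$.

*Start phase.* Search the component of $s$ in $G[B(s,\rho)]$ for a vertex of rank $\omega$. The ball a.a.s. contains one, because $\rho^d\omega^{1-\tau}\to\infty$. By Lemma 2 with $\zeta=1/(2A)$, the search a.a.s. finds it if $s\leftrightarrow t$.

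*Main part.* We continue until the packet is at a vertex of rank $\omega$ in $B(t,\rho)$.

If $1/d\le\beta\kappa$, repeat short probes with $W_0=W=\omega$. At most $n^{1/d}$ of them are needed.

If $\beta\kappa<1/d$, proceed in stages. A stage starts at a vertex of rank $\omega$ at some distance $D>\rho$ from $t$. It doubles the rank by short probes until the rank is at least $D^{d\beta}\omega$. These probes move the packet by $O(D^{2\beta}\omega^{2/d})=o(D)$ in total, by the choice of $A$. A long probe then leads to a vertex of rank $\omega$ within distance $D/2$ of $t$. There are $O(\log n)$ stages with $O(\log n)$ probes each, and all ranks are $O(n^\beta\omega)$.

In both cases, Markov's inequality shows that the main part a.a.s. takes at most $n^{\delta+O(\varepsilon)}$ hops.

*End phase.* Search the component of the current vertex in $G[B(t,\rho)]$. By Lemma 2 it a.a.s. contains $t$ if $s\leftrightarrow t$.

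The two local searches a.a.s. take $O(\rho^{2d})=n^{O(\varepsilon)}$ hops. The header holds the current phase and a constant number of rank indices, so $O(\log n)$ bits suffice. If any step fails, the protocol searches the whole component, which guarantees delivery. ∎
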